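\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cov}{\mathsf{Cov}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\supp}{\mathsf{supp}\,}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries\Large Gaussian measures on the Heisenberg group:\\
short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-10mm}

\begin{abstract}
Short proofs are given of the formula of Barczy and Pap for the Fourier
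transform of a Gaussian measure on the Heisenberg group, and of their necessary
conditions for a convolution of two Gaussian measures to be Gaussian. One of
these conditions is shown not to be sufficient, and the missing inequality is
determined.
\end{abstract}

\section{Introduction}

On a Euclidean space, Gaussian measures have elementary Fourier transforms and
form a class that is closed under convolution. Barczy and Pap \cite{BP},
extending the work of Pap \cite{Pap} on symmetric measures, studied what becomes
of these two facts on the Heisenberg group $\HH$. This is the set $\RR^3$ with
the multiplication
$$
 gh=\Big(g_1+h_1,\ g_2+h_2,\ g_3+h_3+\tfrac12(g_1h_2-g_2h_1)\Big).
$$
For $\lambda>0$ it acts on $L^2(\RR)$ through the Schr\"odinger representations
$$
 [\pi_{\pm\lambda}(g)u](x)
 :=\ee^{\pm i(\lambda g_3+\sqrt\lambda g_2x+\lambda g_1g_2/2)}
   u(x+\sqrt\lambda g_1),
$$
and a probability measure $\mu$ has the Fourier transform
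$\hmu(\pi_{\pm\lambda})u:=\int_\HH\pi_{\pm\lambda}(g)u\,\mu(\dd g)$.

There are two main results in \cite{BP}; we refer throughout to the arXiv
version. One is a generalization of Mehler's formula, which gives
$\hmu(\pi_{\pm\lambda})$ for every Gaussian measure $\mu$. It is reproved here in
full as Theorem \ref{FT}. The other, \cite[Theorem 1.1]{BP}, asserts that the
convolution of Gaussian measures $\mu'$ and $\mu''$ is Gaussian exactly when
(C1) or (C2) is satisfied:
\begin{itemize}
\item[(C1)] $\supp\mu'\subset\exp(Y_0'+\RR Y_1+\RR Y_2)$ and
 $\supp\mu''\subset\exp(Y_0''+\RR Y_1+\RR Y_2)$ for some Lie algebra elements
 $Y_0',Y_0'',Y_1,Y_2$ with $[Y_1,Y_2]=0$;
\item[(C2)] the pair $(\mu',\mu'')$ equals $(\mu_{t'},\mu_{t''}*\nu)$ or
 $(\mu_{t'}*\nu,\mu_{t''})$, where $(\mu_t)_{t\ge0}$ is a Gaussian semigroup,
 $t',t''\ge0$, and $\nu$ is a Gaussian measure carried by the center of $\HH$.
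\end{itemize}

\emph{This assertion needs a correction, because {\rm(C1)} is not sufficient.}
Let $\mu'$ be the point mass at $(1,0,0)$, and let $\mu''$ be the law of
$(0,U,0)$ with $U$ standard normal. Both measures are Gaussian, and (C1) holds
with $Y_1=(0,1,0)$, $Y_2=(0,0,1)$. Their convolution is the law of $(1,U,U/2)$.
However, under a Gaussian measure whose first two coordinates are distributed as
$(1,U)$, the third coordinate has conditional variance at least $1/12$ given $U$;
see \eqref{FLAT}. So $\mu'*\mu''$ is not Gaussian. An example without point
masses is given in Remark \ref{EXPL}.

To state the corrected result, let $G$ be a square integrable random vector in
$\RR^3$ with law $\mu$ and mean $m$, and put
\begin{equation}\label{RDEF}
 R(\mu):=\cov(G)-\tfrac1{12}\var(m_1G_2-m_2G_1)\,\diag(0,0,1).
\end{equation}

\begin{Thm}\label{MAIN}
For Gaussian measures $\mu'$ and $\mu''$ on $\HH$, the convolution $\mu'*\mu''$
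is Gaussian if and only if either {\rm(C2)} holds, or {\rm(C1)} holds and the
matrix $R(\mu'*\mu'')$ is positive semidefinite.
\end{Thm}

Thus the necessity of ``(C1) or (C2)'' and the sufficiency of (C2) are obtained
exactly as stated in \cite{BP}. The additional requirement is one scalar
inequality, written out in \eqref{INEQ}, and it is automatic for centered
measures.

In \cite{BP} the Fourier transform is derived from series expansions of
stochastic areas and the characteristic function of a nine-dimensional random
vector. The convolution theorem is then reached by composing kernels and
comparing their coefficients, which leads to seven cases, and by appealing to
support theorems. None of this is needed below, and our two proofs are
independent of each other. For Theorem \ref{FT} we condition on the first
coordinate, which leaves a single one-dimensional Brownian bridge. For Theorem
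\ref{MAIN} we let the measures act on polynomials. The equation
$\mu=\mu'*\mu''$ then implies an identity between $3\times3$ matrices depending
on a parameter. In the nondegenerate case it says that a rotation of the plane is
a product of two rotations. We choose the parameter so that the product is a full
turn, and this forces the two factors to have the same center.

Several of the tools are classical. Conditioning on part of the path and applying
Mehler's formula is a standard route to L\'evy's area formula \cite{Levy}, and so
to the heat kernel of Gaveau \cite{Gaveau} and Hulanicki \cite{Hul}. The change
of measure in Lemma \ref{BRIDGE} is the method of Yor \cite{Yor}; see also
Donati-Martin and Yor \cite{DY}. The action of a Gaussian measure on polynomials
is a form of Fawcett's formula for the expected signature \cite{Faw}. The idea of
composing exponentials of quadratic operators through their Hamilton flows is
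found in H\"ormander \cite{Hor}. Viola \cite{Viola} and Bernier \cite{Ber} treat
operators with linear terms, and Lemma \ref{MATRIX} is an algebraic counterpart
of their composition rules. No result of \cite{Ber,Hor,Viola} is used. We are not
aware of an earlier appearance of the full-turn argument for this problem, or of
the correction.

\section{Preliminaries}

The Lie algebra of $\HH$ is identified with $\RR^3$, so that $\exp$ is the
identity map. Its standard basis corresponds to the left invariant vector fields
$$
 X_1=\partial_1-\tfrac12g_2\partial_3,\qquad
 X_2=\partial_2+\tfrac12g_1\partial_3,\qquad X_3=\partial_3 .
$$
Here $[X_1,X_2]=X_3$, and $X_3$ commutes with $X_1$ and $X_2$. The convolution
$\mu'*\mu''$ is the law of the product $G'G''$ of independent random elements
with laws $\mu'$ and $\mu''$.

We start from the same standard description of Gaussian semigroups as \cite{BP};
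see Heyer \cite{Heyer} and Roynette \cite{Roy}. They are the continuous
convolution semigroups $(\mu_t)_{t\ge0}$ with generator
\begin{equation}\label{GEN}
 N=\sum_{k=1}^3a_kX_k+\frac12\sum_{j,k=1}^3b_{j,k}X_jX_k,
\end{equation}
where $a\in\RR^3$ and $B=(b_{j,k})$ is real, symmetric and positive semidefinite.
If $\xi$ is a Brownian motion in $\RR^3$ starting at $0$, with drift $a$ and
covariance matrix $B$, then $\mu_t$ is the law of
\begin{equation}\label{PROC}
 Z(t):=\Big(\xi_1(t),\ \xi_2(t),\
 \xi_3(t)+\frac12\int_0^t(\xi_1\,\dd\xi_2-\xi_2\,\dd\xi_1)\Big).
\end{equation}
We call $\mu_1$ the \emph{Gaussian measure} with parameters $(a,B)$, or with
generator $N$. Then $\mu_t$ is Gaussian with generator $tN$. Gaussian measures in
the Euclidean sense, possibly degenerate, will be called \emph{normal}. We write
$A:=(b_{j,k})_{1\le j,k\le2}$ and $\delta:=\sqrt{\det A}$. Under $\mu_1$ the pair
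$(g_1,g_2)$ is normal with mean $(a_1,a_2)$ and covariance matrix $A$.

\begin{Lem}\label{CENTER}
The Gaussian measures $\nu$ carried by the center $\{g_1=g_2=0\}$ are those with
a generator $N_0=\theta X_3+\frac12\sigma X_3^2$, where $\theta\in\RR$ and
$\sigma\ge0$. If $\mu$ is Gaussian with generator $N$, then $\mu*\nu=\nu*\mu$ is
Gaussian with generator $N+N_0$.
\end{Lem}

\begin{proof}
The coordinates $g_1,g_2$ vanish almost surely precisely when $a_1=a_2=0$ and
$A=0$. Since $B$ is positive semidefinite, $A=0$ forces $b_{1,3}=b_{2,3}=0$.
Convolution with $\nu$, on either side, amounts to adding to $\xi_3$ in
\eqref{PROC} an independent Brownian motion with drift $\theta$ and variance
parameter $\sigma$.
\end{proof}

\section{Fourier transform of a Gaussian measure}

The formula of \cite[Theorem 3.1]{BP} is expressed through the entire functions
$$
 f_1(\omega):=\omega\coth\omega,\quad
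 f_2(\omega):=\frac{\omega}{\sinh\omega},\quad
 f_3(\omega):=\frac{\tanh(\omega/2)}{\omega},\quad
 f_4(\omega):=\frac{\omega-2\tanh(\omega/2)}{\omega^3}
$$
of the half-line $\omega\ge0$, by which we mean that they are continued to
$\omega=0$ with the values $1$, $1$, $1/2$ and $1/12$, respectively. Only their
continuity on $[0,\infty)$ will be used.

\begin{Thm}\label{FT}
Let $\mu$ be Gaussian with parameters $(a,B)$, and let $\lambda>0$ and
$u\in L^2(\RR)$. If $b_{1,1}=0$, then
$[\hmu(\pi_{\pm\lambda})u](x)=L_{\pm\lambda}(x)u(x+\sqrt\lambda a_1)$, where
\begin{align*}
 L_{\pm\lambda}(x):=\exp\Big\{
 &\pm i\big(\lambda a_3+\sqrt\lambda a_2x+\tfrac12\lambda a_1a_2\big)
  -\tfrac16\lambda^2\big(3b_{3,3}+3a_1b_{2,3}+a_1^2b_{2,2}\big)\\
 &-\tfrac12\lambda^{3/2}(2b_{2,3}+a_1b_{2,2})x-\tfrac12\lambda b_{2,2}x^2\Big\}.
\end{align*}
If $b:=b_{1,1}>0$, then
$[\hmu(\pi_{\pm\lambda})u](x)=\int_\RR K_{\pm\lambda}(x,y)u(y)\,\dd y$, where
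$$
 K_{\pm\lambda}(x,y):=\sqrt{\frac{f_2}{2\pi\lambda b}}\,
 \exp\Big\{-\frac12\big(d_{1,1}x^2+2d_{1,2}xy+d_{2,2}y^2
 +2d_{1,3}x+2d_{2,3}y+d_{3,3}\big)\Big\}.
$$
Here $f_j=f_j(\lambda\delta)$ and, with
$$
 \delta_1:=b\,b_{2,3}-b_{1,2}b_{1,3},\quad
 \delta_2:=a_1b_{1,2}-a_2b,\quad
 \alpha:=a_1\pm i\lambda b_{1,3},\quad
 \gamma:=\lambda\delta_1\pm i\delta_2,
$$
the coefficients are
\begin{gather*}
 d_{1,1}:=\frac{f_1\pm i\lambda b_{1,2}}{\lambda b},\qquad
 d_{1,2}:=-\frac{f_2}{\lambda b},\qquad
 d_{2,2}:=\frac{f_1\mp i\lambda b_{1,2}}{\lambda b},\\
 d_{1,3}:=\frac{\alpha+\lambda\gamma f_3}{\sqrt\lambda\,b},\quad
 d_{2,3}:=\frac{-\alpha+\lambda\gamma f_3}{\sqrt\lambda\,b},\quad
 d_{3,3}:=\frac{\alpha^2-\lambda^2\gamma^2f_4}{b}
          +\lambda^2b_{3,3}\mp2i\lambda a_3 .
\end{gather*}
\end{Thm}

The proof is given in Section \ref{SECPROOF}.

\begin{Rem}
For $\delta>0$ these are, entry by entry, the coefficients of \cite{BP}. If
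$\delta=0$ then $\delta_1=0$, because the matrix \eqref{SCHUR} below is positive
semidefinite. The values $f_j(0)$ then give the coefficients that \cite{BP} lists
separately for this case.
\end{Rem}

\section{Singular Gaussian measures}

By a \emph{vertical plane} we mean an affine plane in $\RR^3$ parallel to the
$g_3$-axis. A rotation about this axis is a linear automorphism of $\HH$. It
preserves the class of Gaussian measures, as one sees by rotating $\xi$ in
\eqref{PROC}. It also leaves $m_1G_2-m_2G_1$ unchanged, so it acts on $R(\mu)$ by
orthogonal conjugation.

\begin{Lem}\label{PLANE}
A probability measure $\mu$ carried by a vertical plane is Gaussian if and only
if it is normal and $R(\mu)$ is positive semidefinite.
\end{Lem}

\begin{proof}
After a rotation the plane is $\{g_1=p\}$. The Gaussian measure with parameters
$(a,B)$ is carried by it if and only if $a_1=p$ and $b_{1,1}=0$. In that case
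$\xi_1(t)=pt$, and integration by parts in \eqref{PROC} gives
\begin{equation}\label{FLAT}
 Z(1)=\xi(1)+(0,0,pV),\qquad V:=\int_0^1\big(t-\tfrac12\big)\,\dd\xi_2(t).
\end{equation}
The pair $(\xi(1),V)$ is normal. Since $\int_0^1(t-\frac12)\,\dd t=0$, the
variable $V$ is centered and independent of $\xi(1)$. Its variance is
$b_{2,2}/12$. Hence $Z(1)$ is normal with mean $a$ and covariance matrix
$B+\frac1{12}p^2b_{2,2}\,\diag(0,0,1)$, and for its law the matrix \eqref{RDEF}
equals $B$. This proves necessity.

Conversely, let $\mu$ be normal and carried by $\{g_1=p\}$, with $R(\mu)$
positive semidefinite. Let $a$ be its mean and $B:=R(\mu)$. Then $a_1=p$,
$b_{1,1}=0$, and $b_{2,2}$ is the variance of $g_2$ under $\mu$. By the
computation above, the Gaussian measure with parameters $(a,B)$ is normal with
the same mean and covariance matrix as $\mu$, so it equals $\mu$.
\end{proof}

\section{A Brownian bridge functional and the proof of Theorem \ref{FT}}
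\label{SECPROOF}

Fix $v>0$ and put $p_v(x,y):=(2\pi v)^{-1/2}\ee^{-(y-x)^2/(2v)}$. Under
$\EE^{x,y}$, let $(q(t))_{0\le t\le1}$ be a Brownian bridge from $x$ to $y$ with
variance parameter $v$. The next lemma is Mehler's formula with a linear term.

\begin{Lem}\label{BRIDGE}
For $\omega\ge0$, $\beta\in\CC$ and $x,y\in\RR$, with $f_j=f_j(\omega)$,
\begin{align*}
 H(x,y)&:=p_v(x,y)\,\EE^{x,y}\exp\Big\{-\frac1v\int_0^1
        \Big(\frac{\omega^2}2q^2+\beta q\Big)\,\dd t\Big\}\\
 &\phantom{:}=\sqrt{\frac{f_2}{2\pi v}}\,
 \exp\Big\{-\frac{f_1(x^2+y^2)-2f_2xy+2\beta f_3(x+y)-\beta^2f_4}{2v}\Big\}.
\end{align*}
\end{Lem}

\begin{proof}
We may write $q(t)=x+t(y-x)+\sqrt v\,q_0(t)$ with a standard bridge $q_0$, and
$\sup|q_0|$ has all exponential moments. By dominated convergence, $H$ is
continuous in $(x,y,\omega)$ and entire in $\beta$. The same is true of the right
hand side, so we may assume $\omega>0$ and $\beta\in\RR$.

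First let $\beta=0$. For a Brownian motion $q$ starting at $x$ with variance
parameter $v$, It\^o's formula gives
$$
 \exp\Big\{-\frac\omega v\int_0^tq\,\dd q-\frac{\omega^2}{2v}\int_0^tq^2\,\dd s\Big\}
 =\exp\Big\{\frac{\omega t}2-\frac\omega{2v}\big(q(t)^2-x^2\big)
   -\frac{\omega^2}{2v}\int_0^tq^2\,\dd s\Big\}.
$$
This local martingale is bounded on $[0,1]$, so it is a martingale. By Girsanov's
theorem, under the measure whose density is its value at $t=1$, the process $q$
is an Ornstein--Uhlenbeck process with drift $-\omega q$. Then $q(1)$ is normal
with mean $\ee^{-\omega}x$ and variance $v\ee^{-\omega}/f_2$. Comparing the two
expressions for the density of $q(1)$, we get
$$
 \exp\Big\{\frac\omega2-\frac\omega{2v}(y^2-x^2)\Big\}H(x,y)
 =\sqrt{\frac{\ee^\omega f_2}{2\pi v}}\,
  \exp\Big\{-\frac{\ee^\omega f_2}{2v}\big(y-\ee^{-\omega}x\big)^2\Big\}.
$$
Since $\ee^{\pm\omega}f_2=f_1\pm\omega$, this is the claim for $\beta=0$.

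For real $\beta$ put $h:=\beta/\omega^2$. Then
$\omega^2q^2+2\beta q=\omega^2(q+h)^2-\beta^2/\omega^2$, and $q+h$ is a bridge
from $x+h$ to $y+h$. By the case already proved, the numerator
$f_1(x^2+y^2)-2f_2xy$ in the exponent increases by
$$
 2(f_1-f_2)\big(h(x+y)+h^2\big)-\beta^2/\omega^2=2\beta f_3(x+y)-\beta^2f_4,
$$
where we used $f_1-f_2=\omega^2f_3$ and $1-2f_3=\omega^2f_4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{FT}]
Since $\pi_{-\lambda}(g)u=\overline{\pi_\lambda(g)\bar u}$, it is enough to treat
the upper sign. Put $q(t):=x+\sqrt\lambda\,\xi_1(t)$. In terms of Stratonovich
integrals, \eqref{PROC} and the product rule give
$Z_3(1)+\frac12Z_1(1)Z_2(1)=\xi_3(1)+\int_0^1\xi_1\circ\dd\xi_2$. By Fubini's
theorem, for almost every $x$,
$$
 [\hmu(\pi_\lambda)u](x)=\EE\big[\ee^{i\Phi}u(q(1))\big],\qquad
 \Phi:=\lambda\xi_3(1)+\sqrt\lambda\int_0^1q\circ\dd\xi_2 .
$$

If $b_{1,1}=0$, then $q(t)=x+\sqrt\lambda a_1t$ is deterministic. So $\Phi$ is
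normal, with mean $\lambda a_3+\sqrt\lambda a_2\int_0^1q\,\dd t$ and variance
$\int_0^1(\lambda^2b_{3,3}+2\lambda^{3/2}b_{2,3}q+\lambda b_{2,2}q^2)\,\dd t$.
Evaluating these integrals yields $\EE\,\ee^{i\Phi}=L_\lambda(x)$.

Now let $b=b_{1,1}>0$, and put $\eta_j:=\xi_j-(b_{1,j}/b)\xi_1$ for $j=2,3$. Then
$(\eta_2,\eta_3)$ is a Brownian motion independent of $q$, with drift
$(-\delta_2/b,\ a_3-a_1b_{1,3}/b)$ and covariance matrix
\begin{equation}\label{SCHUR}
 \frac1b\begin{bmatrix}\delta^2&\delta_1\\
 \delta_1&b\,b_{3,3}-b_{1,3}^2\end{bmatrix}.
\end{equation}
Writing $y:=q(1)$ and using $\int_0^1q\circ\dd q=(y^2-x^2)/2$, we have
$$
 \Phi=\frac{b_{1,2}}{2b}(y^2-x^2)+\frac{\sqrt\lambda\,b_{1,3}}b(y-x)+\Psi,\qquad
 \Psi:=\lambda\eta_3(1)+\sqrt\lambda\int_0^1q\,\dd\eta_2 .
$$
Given the path $q$, the variable $\Psi$ is normal. Hence, with $v:=\lambda b$,
$\omega:=\lambda\delta$ and $\beta:=\lambda^{3/2}\gamma$,
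$$
 \EE\big[\ee^{i\Psi}\,\big|\,q\big]
 =\exp\Big\{i\lambda\Big(a_3-\frac{a_1b_{1,3}}b\Big)
  -\frac{\lambda^2}2\Big(b_{3,3}-\frac{b_{1,3}^2}b\Big)
  -\frac1v\int_0^1\Big(\frac{\omega^2}2q^2+\beta q\Big)\,\dd t\Big\}.
$$
The endpoint $y$ has density
$p_v(x,y)\exp\{a_1(y-x)/(\sqrt\lambda b)-a_1^2/(2b)\}$. Given $y$, the process
$q$ is a Brownian bridge from $x$ to $y$, whatever the drift $a_1$. Therefore
$\hmu(\pi_\lambda)$ has the kernel
$$
 \exp\Big\{\frac{ib_{1,2}}{2b}(y^2-x^2)+\frac{\alpha(y-x)}{\sqrt\lambda\,b}
 -\frac{\alpha^2}{2b}+i\lambda a_3-\frac{\lambda^2b_{3,3}}2\Big\}\,H(x,y),
$$
which equals $K_\lambda(x,y)$ by Lemma \ref{BRIDGE}.
\end{proof}

\section{Convolution of Gaussian measures}

In this section $\mu'$ and $\mu''$ are Gaussian measures, and objects attached to
them carry one and two primes, respectively. We first settle the case (C1).

\begin{Lem}\label{CONE}
Condition {\rm(C1)} holds if and only if $\mu'$ and $\mu''$ are carried by
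parallel vertical planes. In this case $\mu'*\mu''$ is normal, and it is Gaussian
if and only if $R(\mu'*\mu'')$ is positive semidefinite.
\end{Lem}

\begin{proof}
Two elements of the Lie algebra commute precisely when their projections to the
first two coordinates are linearly dependent, that is, when both lie in one
vertical plane through the origin. This gives the first claim. After a rotation,
the planes carrying $\mu'$ and $\mu''$ are $\{g_1=a_1'\}$ and $\{g_1=a_1''\}$.
Then $\mu'*\mu''$ is the law of
\begin{equation}\label{AFF}
 \Big(a_1'+a_1'',\ G_2'+G_2'',\ G_3'+G_3''+\tfrac12(a_1'G_2''-a_1''G_2')\Big),
\end{equation}
where $G'$ and $G''$ are independent and, by Lemma \ref{PLANE}, normal. So
$\mu'*\mu''$ is normal and carried by a vertical plane, and Lemma \ref{PLANE}
applies to it.
\end{proof}

To parameters $(a,B)$ and a number $z$ we attach the $3\times3$ matrix
$$
 M(z):=\begin{bmatrix}JA&Jc(z)\\0&0\end{bmatrix},\qquad\text{where}\quad
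 J:=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
 c(z):=\begin{bmatrix}a_1+b_{1,3}z\\a_2+b_{2,3}z\end{bmatrix}.
$$

\begin{Lem}\label{MATRIX}
If $\mu:=\mu'*\mu''$ is Gaussian with parameters $(a,B)$, then
\begin{equation}\label{KEY}
 \ee^{zM(z)}=\ee^{zM''(z)}\,\ee^{zM'(z)}\qquad\text{for all }z\in\CC.
\end{equation}
\end{Lem}

\begin{proof}
All operators in this proof act on polynomials in $g_1,g_2,g_3$. Give these
variables the weights $1,1,2$. The operators $X_k$ and $N$ lower the weighted
degree, so all the operator series below terminate on each polynomial.

Put $T_\mu f(g):=\int_\HH f(gh)\,\mu(\dd h)$. All moments of $Z(t)$ are locally
bounded in $t$, so It\^o's formula gives
$T_{\mu_t}f=f+\int_0^tT_{\mu_s}Nf\,\dd s$. Iterating, we find $T_\mu=\ee^N$. Since
$T_\mu=T_{\mu'}T_{\mu''}$, it follows that
\begin{equation}\label{EXPN}
 \ee^N=\ee^{N'}\ee^{N''}.
\end{equation}

By \eqref{GEN} and the commutation relations,
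$$
 [N,X_1]=-X_3\Big(a_2+\sum_{k=1}^3b_{2,k}X_k\Big),\qquad
 [N,X_2]=X_3\Big(a_1+\sum_{k=1}^3b_{1,k}X_k\Big).
$$
For the column of operators $\bX:=(X_1,X_2,\mathrm{Id})^\top$ this says that
$[N,\bX]=X_3M(X_3)\bX$. As $X_3$ commutes with $N$, the expansion
$\ee^NY\ee^{-N}=\sum_n(\operatorname{ad}N)^nY/n!$ gives
$$
 \ee^N\bX\ee^{-N}=F(X_3)\bX,\qquad F(z):=\ee^{zM(z)}.
$$
The same holds for $N'$ and $N''$. Conjugating $\bX$ by the two sides of
\eqref{EXPN}, we obtain
$$
 F(X_3)\bX=\ee^{N'}\big(F''(X_3)\bX\big)\ee^{-N'}=F''(X_3)F'(X_3)\bX .
$$

Finally, an operator $\varphi_1(X_3)X_1+\varphi_2(X_3)X_2+\varphi_3(X_3)$
determines the power series $\varphi_1,\varphi_2,\varphi_3$. Indeed, applying it
to $g_1g_3^n$, $g_2g_3^n$ and $g_3^n$ and evaluating at the origin returns
$\varphi_1^{(n)}(0)$, $\varphi_2^{(n)}(0)$ and $\varphi_3^{(n)}(0)$. So the two
sides of \eqref{KEY} have the same Taylor series, and both are entire.
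\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{MAIN}]
Under (C2), Lemma \ref{CENTER} shows that $\mu'*\mu''=\mu_{t'+t''}*\nu$ is
Gaussian. In view of Lemma \ref{CONE}, it remains to prove that (C1) or (C2)
holds whenever $\mu'*\mu''$ is Gaussian. Let $(a,B)$ be its parameters.

The upper left blocks in \eqref{KEY} satisfy $\ee^{zJA}=\ee^{zJA''}\ee^{zJA'}$.
The coefficients of $z$ give $A=A'+A''$, and then those of $z^2$ show that $JA'$
and $JA''$ commute. Both matrices have trace zero, and a nonscalar $2\times2$
matrix commutes only with linear combinations of itself and the identity. Hence
$A'$ and $A''$ are linearly dependent. As they are positive semidefinite,
$$
 A'=\varrho'A,\qquad A''=\varrho''A\qquad\text{with}\quad
 \varrho',\varrho''\ge0,\quad\varrho'+\varrho''=1 .
$$

If $\delta=0$, take $\ell\in\RR^2\setminus\{0\}$ with $A\ell=0$. Then
$\ell_1g_1+\ell_2g_2$ has variance zero under both $\mu'$ and $\mu''$. So the two
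measures are carried by parallel vertical planes, and (C1) holds.

Suppose that $\delta>0$, and let $z$ be either of the numbers $\pm2\pi/\delta$.
Since $JA$ has trace zero and determinant $\delta^2$, the matrix $zM(z)$ has the
three distinct eigenvalues $0$, $2\pi i$, $-2\pi i$. Thus $\ee^{zM(z)}=I$, and by
\eqref{KEY} the matrices $\ee^{zM'(z)}$ and $\ee^{zM''(z)}$ are inverse to each
other. This property and condition (C2) are both symmetric in $\mu'$ and $\mu''$,
so we may assume that $\varrho'>0$, that is, $0\le\varrho''<1$.

Choose $w\in\RR^2$ with $\varrho'Aw+c'(z)=0$, and put $\bw:=(w_1,w_2,1)^\top$.
Then $M'(z)\bw=0$. So $\bw$ is fixed by $\ee^{zM'(z)}$, and hence by its inverse.
With the entire function $\psi(\zeta):=(\ee^\zeta-1)/\zeta$ this reads
$$
 0=\big(\ee^{zM''(z)}-I\big)\bw=\psi\big(zM''(z)\big)\,zM''(z)\,\bw .
$$
The eigenvalues $0$, $\pm2\pi i\varrho''$ of $zM''(z)$ are not zeros of $\psi$,
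so $\psi(zM''(z))$ is invertible. Therefore $M''(z)\bw=0$, which means
$\varrho''Aw+c''(z)=0$. Eliminating $w$, we get
$\varrho'c''(z)=\varrho''c'(z)$. Both sides are affine in $z$ and agree at two
points, so they agree identically. Together with $\varrho'A''=\varrho''A'$ this
gives
$$
 \varrho'N''-\varrho''N'=\theta X_3+\tfrac12\sigma X_3^2,\qquad
 \theta:=\varrho'a_3''-\varrho''a_3',\quad
 \sigma:=\varrho'b_{3,3}''-\varrho''b_{3,3}' .
$$
If $\sigma\ge0$, we solve for $N''$, and Lemma \ref{CENTER} gives
$\mu''=\mu'_{\varrho''/\varrho'}*\nu$ with a Gaussian measure $\nu$ carried by
the center. If $\sigma<0$, then $\varrho''>0$, and solving for $N'$ gives
$\mu'=\mu''_{\varrho'/\varrho''}*\nu$ in the same way. In both cases (C2) holds.
\end{proof}

\begin{Rem}\label{EXPL}
Assume (C1), and rotate so that $b_{1,1}'=b_{1,1}''=0$. Put
$\kappa:=a_1'b_{2,2}''-a_1''b_{2,2}'$. By \eqref{FLAT} and \eqref{AFF}, the first
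row and column of $R(\mu'*\mu'')$ vanish, and its other entries are
\begin{gather*}
 r_{2,2}=b_{2,2}'+b_{2,2}'',\qquad r_{2,3}=b_{2,3}'+b_{2,3}''+\tfrac12\kappa,\\
 r_{3,3}=b_{3,3}'+b_{3,3}''+a_1'b_{2,3}''-a_1''b_{2,3}'
         +\tfrac16\kappa(a_1'-a_1'').
\end{gather*}
If $r_{2,2}=0$, then $r_{2,3}=0$ and $r_{3,3}\ge0$. So under (C1) the convolution
is Gaussian if and only if
\begin{equation}\label{INEQ}
 r_{2,3}^2\le r_{2,2}\,r_{3,3}.
\end{equation}
For the example in the introduction, \eqref{INEQ} would read $1/4\le1/6$. For the
generators
$$
 N'=X_1+\tfrac12(X_2+X_3)^2+\tfrac12\sigma X_3^2,\qquad
 N''=X_1+\tfrac12X_2^2,\qquad\sigma\ge0,
$$
condition (C1) always holds, while \eqref{INEQ} reads $1\le2\sigma$. Thus the
convolution is Gaussian exactly when $\sigma\ge1/2$. The gap in \cite{BP} lies in
the sufficiency part of its Theorem 6.2, where a matrix $B$ is defined by moment
formulas but is not checked to be positive semidefinite.
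\end{Rem}

\begin{Rem}
If $\mu'$ and $\mu''$ are centered, meaning that $a_1'=a_2'=a_1''=a_2''=0$, then
$R(\mu'*\mu'')$ is a covariance matrix and so is positive semidefinite. Hence
\cite[Theorem 1.1]{BP} holds as stated for centered measures. This covers the
symmetric measures of \cite{Pap} and the centered stable measures considered at
the end of \cite{BP}.
\end{Rem}

\end{document}
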